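\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\intO}{\int_\Omega}

\title{\scshape A short proof of the phase-field\\ Faber--Krahn theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"uttl, Knopf and Laux proved that a phase-field on a ball which minimizes the sum of a principal eigenvalue and a Ginzburg--Landau energy is radially symmetric-decreasing, and that so is its eigenfunction. We give a short proof of this theorem. We polarize the phase-field and the eigenfunction, subtract two eigenvalue equations, and apply the strong maximum principle. The P\'olya--Szeg\H{o} inequality, the Brothers--Ziemer theorem and $H^2$-regularity are not used. The argument extends to local minimizers and settles the case of equality in the phase-field Faber--Krahn inequality.
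\end{abstract}

\section{Introduction}

By the \emph{Faber--Krahn theorem} \cite{Faber,Krahn}, balls have the smallest principal Dirichlet eigenvalue among open sets of given volume. In the phase-field approach to such problems \cite{BO,GHKKL}, the unknown set is replaced by a function $\varphi\colon\Omega\to[0,1]$ on a design domain, here a ball $\Omega=B_R(0)\subset\R^n$. One considers the principal eigenvalue $\lambda_1^{\eps,\varphi}$ of
\begin{equation}\label{EVP}
 -\Delta w+b^\eps(\varphi)\,w=\lambda w\quad\text{in }\Omega,
 \qquad w=0\quad\text{on }\partial\Omega,
\end{equation}
where the decreasing function $b^\eps$ penalizes the region in which $\varphi$ is small. The quantity to be minimized, for a prescribed mean value of $\varphi$, is
\[
 J^\eps_\gamma(\varphi)=\lambda_1^{\eps,\varphi}+\gamma E^\eps(\varphi),
\]
where $E^\eps$ is the Ginzburg--Landau energy. The main result of H\"uttl, Knopf and Laux \cite[Theorem~3.7]{HKL} says that every minimizer and its positive eigenfunction are radially symmetric-decreasing. We reprove it here in full (Theorem~\ref{THM:MAIN}).

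The proof in \cite{HKL} uses Schwarz rearrangement. The P\'olya--Szeg\H{o} and Hardy--Littlewood inequalities show that the rearrangement of a minimizer is again a minimizer. To see that the two coincide, the authors invoke the theorem of Brothers and Ziemer \cite{BZ} on equality in the P\'olya--Szeg\H{o} inequality. Its hypothesis on critical points calls for a further analysis of the rearranged eigenfunction, based on $H^2$-regularity and the strong maximum principle.

Of these tools we keep only the maximum principle. Let $H$ be a half-space containing the origin. The \emph{polarization} $f^H$ of a function $f$ sorts the two values of $f$ at each pair of mirror points, placing the larger one in $H$. This leaves $E^\eps$ unchanged and does not increase the eigenvalue. So if $\varphi$ is a minimizer with positive eigenfunction $w$, then $w^H$ is an eigenfunction for $\varphi^H$ with the same eigenvalue $\lambda$, and $z=w^H-w$ satisfies
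\begin{equation}\label{KEY}
 -\Delta z+\big(b^\eps(\varphi^H)-\lambda\big)z=\big(b^\eps(\varphi)-b^\eps(\varphi^H)\big)w\quad\text{in }\Omega.
\end{equation}
In $\Omega\cap H$, both $z$ and the right-hand side are non-negative, and $z$ vanishes wherever the mirror point lies outside $\Omega$. The maximum principle gives $z=0$, and then \eqref{KEY} gives $\varphi^H=\varphi$. As $H$ is arbitrary, both $w$ and $\varphi$ are symmetric-decreasing.

Polarization is a classical device, and the properties we need can be found in Brock and Solynin \cite{BS}; we include their proofs. Combining it with the maximum principle is also an established way to prove symmetry of minimizers, see Brock \cite{Brock}, Bartsch, Weth and Willem \cite{BWW}, and Van Schaftingen and Willem \cite{VSW}. The closest work we know is that of Biswas, Das and Ghosh \cite[Theorem~1.3]{BDG}, who optimize a weighted eigenvalue over rearrangement classes. They too replace the Brothers--Ziemer theorem by a comparison of the eigenfunction with its polarization in $\Omega\cap H$. Their theorem admits a non-zero potential only when $\Omega$ is symmetric about $\partial H$, which is never the case below. For polarization of the domain, a strict Faber--Krahn inequality is due to Anoop and Ashok Kumar \cite{AA}. Our contribution is to bring this method to the phase-field problem, where the single identity \eqref{KEY} yields the symmetry of both unknowns and no optimality condition for $\varphi$ is required.

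We also record three brief complements. They concern the rearrangement inequalities of \cite{HKL}, local minimizers, and the thickness of the interface. The $\Gamma$-convergence results of \cite{HKL} are a separate matter and are neither used nor reproved.

Section~\ref{SEC:PRE} collects the tools, Section~\ref{SEC:MAIN} contains the statements, and Section~\ref{SEC:PROOF} contains the proofs. The proof of the main theorem is complete at the end of Section~\ref{SUB:MAIN}.

\section{Preliminaries and tools}\label{SEC:PRE}

\subsection{Notation}
Throughout, $\Omega=B_R(0)\subset\R^n$ with $R>0$, and $|A|$ is the Lebesgue measure of $A$. Functions on $\Omega$ are extended by zero. Thus $H^1_0(\Omega)$ consists of the functions in $H^1(\R^n)$ that vanish a.e.\ outside $\Omega$. Identities and inequalities between functions are understood almost everywhere.

For measurable $A\subset\Omega$, let $A^*$ be the open ball centered at the origin with $|A^*|=|A|$. The symmetric-decreasing rearrangement of a measurable $f\colon\Omega\to[0,\infty)$ is
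\[
 f^*(x)=\int_0^\infty \mathbf 1_{\{f>s\}^*}(x)\,\mathrm ds .
\]

\subsection{Assumptions}
We make the following assumptions, which are implied by those of \cite{HKL}.
\begin{enumerate}[label=(A\arabic*)]
\item The potential $\psi\colon[0,1]\to[0,\infty)$ is continuous and vanishes exactly at $0$ and $1$.
\item For each $\eps>0$, the coefficient $b^\eps\colon[0,1]\to[0,\infty)$ is continuous and strictly decreasing, and $b^\eps(1)=0$.
\end{enumerate}

\subsection{Two textbook facts}
For $\varphi\in L^\infty(\Omega;[0,1])$ and $v\in H^1_0(\Omega)$, set
\[
 Q(\varphi,v)=\intO\big(|\nabla v|^2+b^\eps(\varphi)v^2\big)\dx .
\]

\begin{Pro}[Principal eigenvalue, {\cite[Section~8.12]{GT}}]\label{PRO:EV}
The minimum
\[
 \lambda_1^{\eps,\varphi}=\min\big\{Q(\varphi,v): v\in H^1_0(\Omega),\ \|v\|_{L^2(\Omega)}=1\big\}>0
\]
is attained, and every minimizer is a weak solution of \eqref{EVP} with $\lambda=\lambda_1^{\eps,\varphi}$. Exactly one minimizer is positive in $\Omega$. We denote it by $w_1^{\eps,\varphi}$.
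\end{Pro}

\begin{Pro}[Strong maximum principle, {\cite[Theorem~8.19]{GT}}]\label{PRO:SMP}
Let $D\subset\R^n$ be bounded, open and connected, and let $c\ge0$ be a constant. Suppose that $z\in H^1(D)$ satisfies $z\ge0$ and, in the weak sense, $-\Delta z+cz\ge0$ in $D$. If $z$ vanishes on a non-empty open subset of $D$, then $z=0$ in $D$.
\end{Pro}

\subsection{Polarization}
Let $\mathcal H$ be the family of open half-spaces containing the origin. Each $H\in\mathcal H$ has the form $\{x\cdot e<t\}$ with $|e|=1$ and $t>0$. The reflection across $\partial H$ is $\sigma x=x+2(t-x\cdot e)e$. Since $|\sigma x|^2=|x|^2+4t(t-x\cdot e)$, we have
\begin{equation}\label{REFL}
 x\in H\quad\Longleftrightarrow\quad |x|<|\sigma x| .
\end{equation}

\begin{Def}
The \textbf{polarization} of $f\colon\Omega\to[0,\infty)$ with respect to $H\in\mathcal H$ is
\[
 f^H=\begin{cases}
 \max\{f,f\circ\sigma\}&\text{in }H,\\
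 \min\{f,f\circ\sigma\}&\text{in }\R^n\setminus H.
 \end{cases}
\]
\end{Def}

\begin{Lem}\label{LEM:POL}
Let $f\in L^2(\Omega)$ be non-negative and let $H\in\mathcal H$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item We have $f^H=f$ outside $\Omega\cap\sigma(\Omega)$, so $f^H$ vanishes outside $\Omega$. Moreover, $\intO F(f^H)\dx=\intO F(f)\dx$ for every Borel function $F\ge0$.
\item If $f\in H^1_0(\Omega)$, then $f^H\in H^1_0(\Omega)$ and $\|\nabla f^H\|_{L^2}=\|\nabla f\|_{L^2}$.
\item If $\varphi\in L^\infty(\Omega;[0,1])$, then $\intO b^\eps(\varphi^H)(f^H)^2\dx\le\intO b^\eps(\varphi)f^2\dx$.
\item If $f^H=f$ for all $H\in\mathcal H$, then $f=f^*$.
\end{enumerate}
\end{Lem}

The proof is given in Section~\ref{SEC:PROOF}.

\section{Formulation of the problem and main results}\label{SEC:MAIN}

Given $\eps,\gamma>0$ and $m\in(0,1)$, define
\begin{align*}
 \Phi_m&=\Big\{\varphi\in H^1_0(\Omega): 0\le\varphi\le1,\ \intO\varphi\dx=m|\Omega|\Big\},\\
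 E^\eps(\varphi)&=\intO\Big(\frac\eps2|\nabla\varphi|^2+\frac1\eps\psi(\varphi)\Big)\dx .
\end{align*}
The optimization problem of \cite{HKL} is
\begin{equation}\label{OP}
 \text{minimize}\quad J^\eps_\gamma(\varphi)=\lambda_1^{\eps,\varphi}+\gamma E^\eps(\varphi)\quad\text{over }\varphi\in\Phi_m.
 \tag{OP}
\end{equation}

The heart of the matter is that polarization strictly lowers the eigenvalue unless it does nothing.

\begin{Pro}\label{PRO:STRICT}
Let $\varphi\in L^\infty(\Omega;[0,1])$, $w=w_1^{\eps,\varphi}$ and $H\in\mathcal H$. Then either $\lambda_1^{\eps,\varphi^H}<\lambda_1^{\eps,\varphi}$, or $\varphi^H=\varphi$ and $w^H=w$.
\end{Pro}

\begin{Thm}[Phase-field Faber--Krahn theorem, {\cite[Theorem~3.7]{HKL}}]\label{THM:MAIN}
Let $\eps,\gamma>0$ and $m\in(0,1)$. Every minimizer $\varphi$ of \eqref{OP} satisfies
\[
 \varphi=\varphi^*\quad\text{and}\quad w_1^{\eps,\varphi}=\big(w_1^{\eps,\varphi}\big)^*\qquad\text{a.e.\ in }\Omega.
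\]
\end{Thm}

The remaining statements are not needed for Theorem~\ref{THM:MAIN}. The first contains the two inequalities \cite[Lemma~3.4 and Theorem~3.5]{HKL} on which the original proof rests, and adds the case of equality for the eigenvalue.

\begin{Cor}[Phase-field Faber--Krahn inequality]\label{COR:INEQ}
If $\varphi\in H^1_0(\Omega;[0,1])$, then $\varphi^*\in H^1_0(\Omega;[0,1])$ and $E^\eps(\varphi^*)\le E^\eps(\varphi)$. Moreover, $\lambda_1^{\eps,\varphi^*}<\lambda_1^{\eps,\varphi}$ unless $\varphi=\varphi^*$.
\end{Cor}

\begin{Cor}[Local minimizers]\label{COR:LOC}
The conclusion of Theorem~\ref{THM:MAIN} holds for every local minimizer of $J^\eps_\gamma$ in $\Phi_m$ with respect to the $H^1$-norm.
\end{Cor}

Finally, the interface estimate \cite[Theorem~3.8]{HKL} can be obtained from one explicit competitor, without a recovery sequence.

\begin{Pro}[Thickness of the interface]\label{PRO:INT}
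There is a constant $C=C(n,R,m,\gamma,\psi)$ such that, for all $\eps>0$ and $\delta\in(0,\frac12)$, every minimizer $\varphi$ of \eqref{OP} satisfies
\[
 \big|\{\delta\le\varphi\le1-\delta\}\big|\le\frac{C\eps}{\gamma\min_{[\delta,1-\delta]}\psi}.
\]
\end{Pro}

\section{Proofs}\label{SEC:PROOF}

We abbreviate $b=b^\eps$ and $\lambda(\varphi)=\lambda_1^{\eps,\varphi}$.

\subsection{The main theorem}\label{SUB:MAIN}

\begin{proof}[Proof of Lemma~\ref{LEM:POL}]
(a) For $x\in H$, polarization exchanges the values at $x$ and $\sigma x$ if $f(x)<f(\sigma x)$, and keeps them otherwise. An exchange requires $\sigma x\in\Omega$, and then $x\in\Omega$ by \eqref{REFL}. Both claims follow, since $\sigma$ preserves measure.

(b) The functions $f$ and $g=f\circ\sigma$ have the same trace on $\partial H$. Hence so do the $H^1$-functions $\max\{f,g\}$ and $\min\{f,g\}$, and $f^H\in H^1(\R^n)$. By (a), $f^H\in H^1_0(\Omega)$. The norms agree by integrating over $H$ the identity
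\[
 |\nabla\max\{f,g\}|^2+|\nabla\min\{f,g\}|^2=|\nabla f|^2+|\nabla g|^2 .
\]

(c) For $1\ge s_1\ge s_2\ge0$ and $p_1\ge p_2\ge0$ we have $(b(s_2)-b(s_1))(p_1^2-p_2^2)\ge0$, that is,
\[
 b(s_1)p_1^2+b(s_2)p_2^2\le b(s_1)p_2^2+b(s_2)p_1^2 .
\]
So the sum of the values of $b(\varphi)f^2$ at $x$ and $\sigma x$ does not increase when both $\varphi$ and $f$ are polarized. Integrate over $x\in H$.

(d) Let $x,y$ be Lebesgue points of $f$ with $|x|<|y|$. The half-space $H=\{\xi:|\xi-x|<|\xi-y|\}$ belongs to $\mathcal H$, and $\sigma x=y$. Averaging $f=f^H\ge f\circ\sigma$ over small balls around $x$ gives $f(x)\ge f(y)$. Therefore each set $\{f>s\}$ is, up to a null set, a ball centered at the origin; its radius is the supremum of $|y|$ over the Lebesgue points with $f(y)>s$ (or zero if there are none). Since $f=\int_0^\infty\mathbf 1_{\{f>s\}}\,\mathrm ds$, Fubini's theorem gives $f=f^*$.
\end{proof}

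\begin{proof}[Proof of Proposition~\ref{PRO:STRICT}]
By Lemma~\ref{LEM:POL}(a)--(c), $w^H\in H^1_0(\Omega)$ has unit $L^2$-norm and
\[
 \lambda(\varphi^H)\le Q(\varphi^H,w^H)\le Q(\varphi,w)=\lambda(\varphi)=:\lambda .
\]
Suppose that $\lambda(\varphi^H)=\lambda$. Then $w^H$ minimizes $Q(\varphi^H,\cdot)$, so it solves \eqref{EVP} with $\varphi^H$ in place of $\varphi$. Subtracting the equation for $w$, we find that $z=w^H-w$ is a weak solution of \eqref{KEY}.

In the convex set $D=\Omega\cap H$ we have $z\ge0$ and $\varphi^H\ge\varphi$, by the definition of polarization. As $b(\varphi^H)-\lambda\le b(0)$, equation \eqref{KEY} yields
\begin{equation}\label{SUPER}
 -\Delta z+b(0)\,z\ \ge\ \big(b(\varphi)-b(\varphi^H)\big)w\ \ge\ 0\qquad\text{weakly in }D.
\end{equation}
By Lemma~\ref{LEM:POL}(a), $z$ vanishes on the open set $\Omega\setminus\sigma(\overline\Omega)$. This set lies in $D$ by \eqref{REFL}. It is non-empty because $\Omega$ and $\sigma(\Omega)$ are balls with equal radii and different centers. Hence $z=0$ in $D$ by Proposition~\ref{PRO:SMP}.

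Now \eqref{SUPER} forces $(b(\varphi)-b(\varphi^H))w=0$ in $D$. Since $w>0$ and $b$ is injective, $\varphi^H=\varphi$ in $D$. Every exchange of values involves a point of $D$, so $\varphi^H=\varphi$ and $w^H=w$ in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:MAIN}]
Let $w=w_1^{\eps,\varphi}$ and $H\in\mathcal H$. By Lemma~\ref{LEM:POL}(a) and (b), $\varphi^H\in\Phi_m$ and $E^\eps(\varphi^H)=E^\eps(\varphi)$. Minimality therefore gives $\lambda(\varphi^H)\ge\lambda(\varphi)$, and Proposition~\ref{PRO:STRICT} gives $\varphi^H=\varphi$ and $w^H=w$. Since $H$ was arbitrary, $\varphi=\varphi^*$ and $w=w^*$ by Lemma~\ref{LEM:POL}(d).
\end{proof}

\subsection{The complements}

Passing from polarization to Schwarz rearrangement by compactness, as we do next, is an idea of Baernstein and Taylor \cite{BT}; see also \cite{BS}.

\begin{proof}[Proof of Corollary~\ref{COR:INEQ}]
Let $K$ be the set of all $u\in H^1_0(\Omega;[0,1])$ such that $\|\nabla u\|_{L^2}\le\|\nabla\varphi\|_{L^2}$ and $\intO F(u)\dx=\intO F(\varphi)\dx$ for all continuous $F\ge0$. Each $u\in K$ has the same distribution as $\varphi$, so $u^*=\varphi^*$. It also satisfies $E^\eps(u)\le E^\eps(\varphi)$.

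Let $(u_k)$ be a minimizing sequence for $\lambda$ in $K$, and let $w_k=w_1^{\eps,u_k}$. Both sequences are bounded in $H^1_0(\Omega)$. Along a subsequence they converge weakly in $H^1_0(\Omega)$, strongly in $L^2(\Omega)$ and a.e.\ to some $u\in K$ and some $w$ with $\|w\|_{L^2}=1$. Weak lower semicontinuity and Fatou's lemma give $\lambda(u)\le Q(u,w)\le\liminf_k\lambda(u_k)$. Thus $\lambda$ attains its minimum on $K$.

By Lemma~\ref{LEM:POL}, $K$ is invariant under polarization. Hence Proposition~\ref{PRO:STRICT} and Lemma~\ref{LEM:POL}(d) show that any minimizer $u$ satisfies $u=u^*=\varphi^*$. So $\varphi^*$ belongs to $K$ and is the unique minimizer of $\lambda$ there. As $\varphi\in K$, all claims follow.
\end{proof}

For local minimizers we slide the hyperplane, as in the method of moving planes. Polarization along a moving half-space is also used, for instance, in \cite{Solynin} and \cite[Lemma~5.4]{ZZ}.

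\begin{proof}[Proof of Corollary~\ref{COR:LOC}]
Let $\varphi$ be a local minimizer. Fix a unit vector $e$ and let $\varphi_t\in\Phi_m$ be the polarization of $\varphi$ with respect to $\{x\cdot e<t\}$, $t>0$. The map $t\mapsto\varphi_t$ is continuous in $L^2$, by continuity of translations and dominated convergence. Since $\|\nabla\varphi_t\|_{L^2}$ is constant, it is weakly, and hence strongly, continuous in $H^1_0(\Omega)$.

The set $T=\{t>0:\varphi_t=\varphi\}$ is therefore closed in $(0,\infty)$, and it contains $[R,\infty)$ by Lemma~\ref{LEM:POL}(a). It is also open. Indeed, for $s$ close to $t\in T$, local minimality and $E^\eps(\varphi_s)=E^\eps(\varphi)$ give $\lambda(\varphi_s)\ge\lambda(\varphi)$, so $s\in T$ by Proposition~\ref{PRO:STRICT}. Hence $T=(0,\infty)$. As $e$ was arbitrary, $\varphi^H=\varphi$ for all $H\in\mathcal H$. Proposition~\ref{PRO:STRICT} gives the same for $w_1^{\eps,\varphi}$, and Lemma~\ref{LEM:POL}(d) applies.
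\end{proof}

\begin{proof}[Proof of Proposition~\ref{PRO:INT}]
By Chebyshev's inequality it suffices to show $\frac\gamma\eps\intO\psi(\varphi)\dx\le C$. Set $\rho=m^{1/n}R$ and $\eps_0=\min\{\rho/2,R-\rho\}$. For $\eps>\eps_0$ the bound holds because $\psi$ is bounded.

For $\eps\le\eps_0$, let $u_r(x)=\min\{1,(r-|x|)^+/\eps\}$. Since $u_\rho\le\mathbf 1_{B_\rho(0)}\le u_{\rho+\eps}$, there is an $r\in[\rho,\rho+\eps]$ with $u_r\in\Phi_m$. We have $b(u_r)=0$ in $B_{\rho/2}(0)$, so $\lambda(u_r)$ is at most the principal Dirichlet eigenvalue of that ball. The shell $\{0<u_r<1\}$ has volume at most $n|\Omega|\eps/R$, so $E^\eps(u_r)\le n|\Omega|(\frac12+\max\psi)/R$. Consequently,
\[
 \frac\gamma\eps\intO\psi(\varphi)\dx\le J^\eps_\gamma(\varphi)\le J^\eps_\gamma(u_r)\le C .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AA} T.~V. Anoop and K.~Ashok Kumar, \emph{Domain variations of the first eigenvalue via a strict Faber--Krahn type inequality}, arXiv:2202.04033.

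\bibitem{BT} A.~Baernstein II and B.~A. Taylor, \emph{Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space}, Duke Math. J. 43 (1976), 245--268.

\bibitem{BWW} T.~Bartsch, T.~Weth and M.~Willem, \emph{Partial symmetry of least energy nodal solutions to some variational problems}, J. Anal. Math. 96 (2005), 1--18.

\bibitem{BDG} N.~Biswas, U.~Das and M.~Ghosh, \emph{On the optimization of the first weighted eigenvalue}, arXiv:2109.05543.

\bibitem{BO} B.~Bogosel and \'E.~Oudet, \emph{Qualitative and numerical analysis of a spectral problem with perimeter constraint}, SIAM J. Control Optim. 54 (2016), 317--340.

\bibitem{Brock} F.~Brock, \emph{Positivity and radial symmetry of solutions to some variational problems in $\R^N$}, J. Math. Anal. Appl. 296 (2004), 226--243.

\bibitem{BS} F.~Brock and A.~Yu. Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. 352 (2000), 1759--1796.

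\bibitem{BZ} J.~E. Brothers and W.~P. Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. 384 (1988), 153--179.

\bibitem{Faber} G.~Faber, \emph{Beweis, da\ss{} unter allen homogenen Membranen von gleicher Fl\"ache und gleicher Spannung die kreisf\"ormige den tiefsten Grundton gibt}, Sitzungsber. Bayer. Akad. Wiss., Math.-Phys. Kl. (1923), 169--172.

\bibitem{GHKKL} H.~Garcke, P.~H\"uttl, C.~Kahle, P.~Knopf and T.~Laux, \emph{Phase-field methods for spectral shape and topology optimization}, ESAIM Control Optim. Calc. Var. 29 (2023), Paper No.~10.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, 2001.

\bibitem{HKL} P.~H\"uttl, P.~Knopf and T.~Laux, \emph{A phase-field version of the Faber--Krahn theorem}, Interfaces Free Bound. 26 (2024), 587--623. Statement numbers refer to arXiv:2207.10946.

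\bibitem{Krahn} E.~Krahn, \emph{\"Uber eine von Rayleigh formulierte Minimaleigenschaft des Kreises}, Math. Ann. 94 (1925), 97--100.

\bibitem{Solynin} A.~Yu. Solynin, \emph{Continuous symmetrization via polarization}, arXiv:1102.1004.

\bibitem{VSW} J.~Van Schaftingen and M.~Willem, \emph{Symmetry of solutions of semilinear elliptic problems}, J. Eur. Math. Soc. 10 (2008), 439--456.

\bibitem{ZZ} Y.~Zhou and W.~Zou, \emph{Gradient stability for the Sobolev inequality with optimal dimensional dependence}, arXiv:2611.16946.

\end{thebibliography}

\end{document}
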